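\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{reduction}{Reduction}

\newcommand{\X}[1]{\mathsf{X}_{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\SDP}{$\exists$\textsc{Sdp}}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}

\title{Sharp complexity thresholds for deterministic presentations of sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sofic shift is specified by an edge-labeled directed graph, its presentation.
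Cai and Frongillo showed that seven basic problems about deterministic presentations are \PSPACE-complete in general, and easy for strongly connected graphs.
We determine where the hardness begins.
All seven problems are \PSPACE-complete for two-letter graphs that become strongly connected when one vertex is deleted, and under the exponential time hypothesis they have no $2^{o(n)}$-time algorithm on this class.
It is even \PSPACE-hard to tell whether such a graph presents the shift with the single forbidden word $110$ or is a minimal presentation of a shift not of finite type.
We then classify every fixed sofic shift $Y$.
Recognizing the deterministic presentations of $Y$ is in \Ptime, \coNP-complete, or \PSPACE-complete, according as the wandering part of $Y$ has finitely many, countably infinitely many, or uncountably many orbits.
Finally, the seven problems are \PSPACE-complete inside every sofic shift of positive entropy, and lie in the polynomial hierarchy inside every other sofic shift.
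\end{abstract}

\section{Introduction}

The label sequences of the bi-infinite paths in a finite labeled graph $G$ form a sofic shift $\X{G}$.
The graph, called a presentation, is the usual input to any computation with the shift.
Since a shift has many presentations, even simple properties of $\X{G}$ can be hard to read from $G$.

Cai and Frongillo~\cite{CF} studied the seven problems in Table~\ref{tab:problems}.
Their main theorem~\cite[Theorem 4.1]{CF} states that all seven are \PSPACE-complete for deterministic presentations.
For irreducible (strongly connected) deterministic presentations, all seven are in \Ptime.
This leaves open how far from irreducible a hard instance must be, how many letters it needs, and which shifts are responsible for the hardness.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Problem & Property to be decided\\
\midrule
\textsc{Irreducibility} & $\X{G}$ is irreducible\\
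\textsc{Equality} & $\X{G}=\X{H}$\\
\textsc{Subshift} & $\X{H}\subseteq\X{G}$\\
\textsc{Sft} & $\X{G}$ is a shift of finite type (SFT)\\
\SDP & $\X{G}$ has a synchronizing deterministic presentation (SDP)\\
\textsc{Minimality} & $\X{G}$ has a deterministic presentation with at most $k$ vertices\\
\textsc{SyncWord} & $G$ has a synchronizing word\\
\bottomrule
\end{tabular}
\caption{The problems of~\cite{CF}. The graphs $G$ and $H$ are deterministic presentations.}
\label{tab:problems}
\end{table}

We answer these three questions.
Call a presentation \emph{binary} if its labels lie in $\{0,1\}$, and \emph{almost irreducible} if deleting some vertex leaves an irreducible graph.
Throughout, $n$ is the total number of vertices in the input.

\begin{theorem}\label{thm:main}
Each problem in Table~\ref{tab:problems} is \PSPACE-complete for binary, almost irreducible, deterministic presentations, where for \textsc{Minimality} we fix any $k\ge3$.
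Each of these restricted problems can be solved in time $2^{O(n)}$.
None can be solved in time $2^{o(n)}$ unless the exponential time hypothesis (ETH) fails.
\end{theorem}

The problems are trivial with one letter and are in \Ptime\ without the extra vertex.
The bound $k\ge3$ is also exact (Corollary~\ref{cor:min}).
For minimization we obtain a much stronger statement.
Write $Y_{110}$ for the binary SFT whose only forbidden word is $110$; it has a deterministic presentation with three vertices.

\begin{theorem}\label{thm:gap}
Given a binary, almost irreducible, deterministic presentation $G$, it is \PSPACE-hard to distinguish the following cases:
\begin{enumerate}[(a)]
\item $\X{G}=Y_{110}$;
\item $\X{G}$ is not an SFT, and it has no presentation, deterministic or not, with fewer vertices than $G$.
\end{enumerate}
\end{theorem}

So unless $\Ptime=\PSPACE$, no polynomial-time minimization algorithm can guarantee to save even one vertex when three vertices would suffice.

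To say which shifts are hard, let $Y^\circ$ be the closure of the periodic points of a sofic shift $Y$.
We call
\[
W(Y)=\overline{Y\setminus Y^\circ}
\]
the \emph{wandering part} of $Y$.

\begin{theorem}\label{thm:tri}
Fix a nonempty sofic shift $Y$.
Given a deterministic presentation $G$, the problems of deciding $\X{G}=Y$ and of deciding $Y\subseteq\X{G}$ are both
\begin{enumerate}[(i)]
\item in \Ptime, if $W(Y)$ has finitely many orbits;
\item \coNP-complete, if $W(Y)$ is countable and has infinitely many orbits;
\item \PSPACE-complete, if $W(Y)$ is uncountable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:entropy}
Fix a sofic shift $Z$, and allow as inputs only deterministic presentations of subshifts of $Z$.
If $Z$ has positive entropy, all seven problems are \PSPACE-complete.
Otherwise, all seven lie in the polynomial hierarchy.
\end{theorem}

\subsection{Relation to the literature}

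\paragraph{Hardness for presentations}
The first reduction of~\cite{CF} already produces almost irreducible graphs for \textsc{Irreducibility}, \textsc{Equality}, \textsc{Subshift} and \SDP, with four letters in addition to those of the simulated automata.
Our Reduction~\ref{red:initial} is a binary version of that construction, followed by a double cover which handles \textsc{SyncWord}.
The reductions of~\cite{CF} for \textsc{Sft}, \textsc{Minimality} and \textsc{SyncWord} use extra letters and unboundedly many components.
Berlinkov~\cite{Ber} had proved \textsc{SyncWord} \PSPACE-complete, also for two letters.
For nondeterministic binary presentations, equality and minimization are hard by the work of Kao, Rampersad and Shallit~\cite{KRS}.

\paragraph{Avoiding a set of states}
Berlinkov, Ferens and Szyku{\l}a~\cite{BFS} showed that it is \PSPACE-complete to decide whether some word moves all states of a strongly connected binary automaton out of a given set.
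Their theorem would suffice in Reduction~\ref{red:terminal} to show that testing $\X{G}=Y_{110}$ is hard.
For Theorem~\ref{thm:gap} and the time bounds we need a stronger form, in which one letter is a cyclic permutation of all the states and the reduction from satisfiability has linear size.
Two devices in our proof appear in~\cite{BFS}: a letter that restarts the simulation, and the selection of a simulated letter by a power of a permutation.

\paragraph{Approximation and running time}
Gramlich and Schnitger~\cite{GS} ruled out $o(n)$-factor approximation for minimizing nondeterministic automata, unless $\Ptime=\PSPACE$.
Theorem~\ref{thm:gap} has deterministic transitions, and its negative instances are exactly minimal.
Lower bounds under ETH for automata problems were developed by Fernau and Krebs~\cite{FK}.

\paragraph{Comparison with a fixed object}
Hunt, Rosenkrantz and Szymanski~\cite{HRS} showed that the complexity of comparing a regular expression with a fixed regular language is governed by whether that language is finite, infinite and bounded, or unbounded.
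This is the model for Theorem~\ref{thm:tri}.
Our criterion has to be different, since every irreducible shift is easy, however large its language.
A footnote to~\cite[Remark 4.12]{CF} states that $Y\subseteq\X{G}$ is \PSPACE-hard for every fixed $Y$.
The argument there treats one particular $Y$, and Theorem~\ref{thm:tri} gives the exact range.
Comparison with a fixed multidimensional subshift, where the issue is decidability, is studied in~\cite{CHP}.

\section{Background and Setting}

\subsection{Shift spaces and presentations}

We use the notation of~\cite{CF,LM}.
The language $\B(X)$ of a shift space $X$ is the set of finite factors of its points; we have $X\subseteq X'$ if and only if $\B(X)\subseteq\B(X')$.
The shift $X$ is \emph{irreducible} if for all $u,v\in\B(X)$ some word $uwv$ lies in $\B(X)$.

A labeled graph $G$ has vertex set $Q_G$.
It is a \emph{presentation} if every vertex has an incoming and an outgoing edge.
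Repeatedly deleting the other vertices turns any labeled graph into a presentation without changing $\X{G}$.
A \emph{component} is a maximal strongly connected subgraph with at least one edge.
An edge in no component is \emph{transitional}, and a path uses fewer than $|Q_G|$ such edges.

A graph is \emph{deterministic} if the edges leaving each vertex have distinct labels.
Then $q\cdot w$ denotes the end of the path from $q$ labeled $w$, if there is one, and $S\cdot w$ is the set of these ends for $q\in S$.
A word $w$ is \emph{synchronizing} if $|Q_G\cdot w|=1$.
An SDP is a deterministic presentation in which every singleton has the form $Q_G\cdot w$.
A word $w\in\B(X)$ is \emph{intrinsically synchronizing} if $uw,wv\in\B(X)$ implies $uwv\in\B(X)$.
A synchronizing word of a deterministic presentation is intrinsically synchronizing.
Both properties pass from $w$ to every word of the language that contains $w$.

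We rely on the following known results.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}[(i)]
\item A shift is an SFT if and only if all sufficiently long words of its language are intrinsically synchronizing~\cite[Theorem 2.1.8]{LM}.
\item A sofic shift $X$ has an SDP if and only if for every $u\in\B(X)$ there is an intrinsically synchronizing $w$ with $wu\in\B(X)$ (see~\cite{Jon} and~\cite[Theorem 2.3]{CF}).
Every irreducible sofic shift has an SDP~\cite[Section 3.3]{LM}.
\item For deterministic presentations $G,H$ with $H$ irreducible, $\X{H}\subseteq\X{G}$ can be decided in polynomial time~\cite[Section 3.2]{CF}.
\item All problems in Table~\ref{tab:problems} are in \PSPACE~\cite[Appendix A]{CF}.
\item The problem \textsc{DfaUnion} asks whether given complete deterministic finite automata (DFAs) $M_1,\dots,M_r$ over $\Gamma$ satisfy $\bigcup_iL(M_i)=\Gamma^*$.
It is \PSPACE-complete for $|\Gamma|=2$ and \coNP-complete for $|\Gamma|=1$~\cite{Koz,SM}.
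\item Under ETH, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$~\cite{IPZ}.
\end{enumerate}
\end{proposition}

We also use a standard alternative.
A \emph{pattern} is a set of words $u_0v_1^*u_1\cdots v_j^*u_j$ with all $v_i$ nonempty.

\begin{lemma}\label{lem:alt}
Let $G$ be a deterministic graph.
If $\X{G}$ is countable, then $\B(\X{G})$ is a finite union of patterns, and every point has the form ${}^\infty a\,z\,b^\infty$ for words $a,z,b$.
Otherwise, some vertex carries two closed paths whose labels $c_0,c_1$ have equal length and different first letters.
In particular, $\X{G}$ has positive entropy exactly when it is uncountable.
\end{lemma}

\begin{proof}
If every component is a single cycle, the finite and bi-infinite paths have the stated forms, and $\X{G}$ is countable.
If not, some vertex carries closed paths whose labels $c,c'$ begin with different letters.
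Take $c_0=cc'$ and $c_1=c'c$.
Their concatenations give uncountably many points.
\end{proof}

\subsection{The wandering part}\label{sec:wander}

Fix a nonempty sofic shift $Y$ with a deterministic presentation $H$.
Then $Y^\circ$ is the union of the shifts $\X{C}$ over the components $C$ of $H$.
Indeed, periodic points are dense in each $\X{C}$, and a path with a periodic label eventually stays in one component.
Thus
\[
R=\B(Y)\setminus\B(Y^\circ)
\]
is a regular language.
Every path in $H$ labeled by a word of $R$ uses a transitional edge, so
\begin{equation}\label{eq:disjoint}
\text{no point of $Y$ has $|Q_H|$ disjoint occurrences of words of $R$.}
\end{equation}

A point of $Y$ is outside $Y^\circ$ exactly when it contains a word of $R$, and a word of $\B(Y)$ that contains a word of $R$ is itself in $R$.
Hence $\B(W(Y))$ is the set of factors of words of $R$.
Let $D_R$ be a DFA for $R$ from which the states on no accepting path have been removed.
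By compactness, $W(Y)=\X{D_R}$.
In particular, $W(Y)$ is sofic.

Our reductions will hide a computation between two markers in a word of $R$.
Let $\Gamma$ be $\{0\}$ or $\{0,1\}$.
A \emph{probe} over $\Gamma$ consists of words $u,w$ and a morphism $h$, sending the letters of $\Gamma$ to distinct nonempty words of equal length, such that
\[
u\,h(\Gamma^*)\,w\subseteq R
\]
and neither $u$ nor $w$ is a factor of a word in $h(\Gamma^*)$.

\begin{lemma}\label{lem:probe}
If $W(Y)$ is uncountable, there is a probe over $\{0,1\}$.
If $W(Y)$ has infinitely many orbits, there is a probe over $\{0\}$.
\end{lemma}

\begin{proof}
In the first case, Lemma~\ref{lem:alt} applied to $D_R$ gives $u_0\{c_0,c_1\}^*w_0\subseteq R$, with $c_0\ne c_1$ of a common length $\ell$.
Set $h(a)=c_ac_a$.
A factor of length $j\ell$ of a word in $h(\Gamma^*)$ is determined by an offset below $2\ell$ and at most $j/2+2$ letters of $\Gamma$.
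For large $j$ there are fewer than $2^j$ such factors, so some $z\in\{c_0,c_1\}^j$ is not one of them.
Take $u=u_0z$ and $w=zw_0$.

For the second statement, suppose there is no probe over $\{0\}$.
We may assume $R\neq\varnothing$, since otherwise $W(Y)$ is empty.
Let $m$ be the number of states of $D_R$, and let $z\in R$.
Let $p$ be the longest prefix of $z$, and $s$ the longest suffix, having a period at most $m$.

Suppose $|z|\ge|p|+m+|s|$.
The run on $z$ repeats a state while reading the $m$ letters after $p$.
So $z=uvw$ with $|u|\ge|p|$, $|w|\ge|s|$, $1\le|v|\le m$ and $uv^*w\subseteq R$.
By the choice of $p$ and $s$, neither $uv$ nor $vw$ has period $|v|$, so neither is a factor of a power of $v$.
The markers $uv,vw$ and the morphism $0\mapsto v$ then form a probe, a contradiction.

Thus every word of $R$ is a factor of one of the finitely many sequences ${}^\infty a\,z'\,b^\infty$ with $1\le|a|,|b|\le m$ and $|z'|<m$.
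The union of their orbit closures has finitely many orbits and contains $W(Y)$.
\end{proof}

\section{Complexity Upper Bounds and Algorithms}

This section proves the upper bounds in our theorems, other than membership in \PSPACE, which is Proposition~\ref{prop:known}(iv).

\subsection{Algorithms in time $2^{O(n)}$}

\begin{theorem}\label{thm:exp}
Over a fixed alphabet, and with $k$ fixed in \textsc{Minimality}, every problem in Table~\ref{tab:problems} can be solved in time $2^{O(n)}$.
\end{theorem}

Only \SDP\ needs more than the subset construction.
For it we use greedy merging of pairs, as in~\cite{Epp} and~\cite[Section 3]{CF}.

\begin{proof}
Let $X=\X{G}$, with alphabet $A$ and language $\B$.
The subset construction lists the sets $Q_G\cdot w$ and gives a DFA for $\B$ with at most $2^n$ states.
This settles \textsc{SyncWord}, \textsc{Subshift} and \textsc{Equality}.
It also settles \textsc{Minimality}, where there are boundedly many candidates.
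The shift $X$ is an SFT exactly when its set $(\B A\cap A\B)\setminus\B$ of minimal forbidden words is finite, and this set has a DFA of size $2^{O(n)}$.

Next, $X$ is irreducible if and only if $X=\X{C}$ for some component $C$ of $G$.
For the forward direction, suppose that each $\B(\X{C})$ omits a word of $\B$.
Irreducibility gives a word $z\in\B$ containing all these omitted words, and then a word of $\B$ containing $n$ disjoint copies of $z$.
Some copy is read inside one component, which is impossible.

It remains to treat \SDP.
Let $D$ be the minimal DFA of $\B$, without its dead state.
Its vertices are the follower sets $F_X(w)=\{v:wv\in\B\}$ for $w\in\B$.
A word $w\in\B$ is intrinsically synchronizing exactly when $F_X(uw)=F_X(w)$ for all $uw\in\B$, that is, when it synchronizes $D$.

Call a component $C$ of $D$ \emph{good} if some synchronizing word of $D$ labels a path in $C$.
Equivalently, for all $p\in C$ and $q\in Q_D$ there is a path in $C$ from $p$ whose label $y$ makes $q\cdot y$ undefined or equal to $p\cdot y$.
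In one direction, walk from $p$ to the start of the synchronizing word and read that word.
In the other, use the condition repeatedly to shrink $Q_D$ while keeping the image of $p$ in $C$.
So reachability on pairs of vertices finds the good components in time polynomial in $|Q_D|$.

Let $D'$ be the subgraph reachable from the good components.
If it is nonempty, it is an SDP of a subshift of $X$.
We claim that $\X{D'}=X$ whenever $X$ has an SDP $H$.
Let $u\in\B$.
Some path labeled $u$ in $H$ is reachable from a vertex $q$ of a component that no transitional edge enters.
A word synchronizing $H$ to $q$ labels a path inside that component.
Extend it to the left to the label $w$ of a nonempty closed path at $q$.
Then $w$ is intrinsically synchronizing, $ww\in\B$, and $wyu\in\B$ for some $y$.
Since $F_X(ww)=F_X(w)$, the vertex $F_X(w)$ lies in a good component.
Hence $u\in\B(\X{D'})$, which proves the claim.

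So we need only test whether $\X{D'}=X$.
Let $U$ be the union of the sets $Q_G\cdot w$ with $F_X(w)\in Q_{D'}$.
Then $\B(\X{D'})=\{v:U\cdot v\ne\varnothing\}$.
This language also has a DFA with at most $2^n$ states, which we compare with the DFA for $\B$.
\end{proof}

\subsection{Comparison with a fixed shift}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tri}]
We can test $\X{G}\subseteq Y$ in polynomial time, using the product of $G$ with a fixed DFA for the complement of $\B(Y)$.
We can test $Y^\circ\subseteq\X{G}$ one component at a time by Proposition~\ref{prop:known}(iii).
As $Y=Y^\circ\cup W(Y)$, it remains to test $W(Y)\subseteq\X{G}$.

If $W(Y)$ has finitely many orbits, Lemma~\ref{lem:alt} gives a representative ${}^\infty a\,z\,b^\infty$ of each.
By pumping, this point lies in $\X{G}$ exactly when $a^nzb^n$ labels a path in $G$.
This is a polynomial-time test.

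Now let $W(Y)$ be countable, so that its language is a fixed finite union of patterns.
If $W(Y)\not\subseteq\X{G}$, some word $z=u_0v_1^{e_1}u_1\cdots v_j^{e_j}u_j$ from one of them has $Q_G\cdot z=\varnothing$.
A sequence of subsets $S\cdot v^e$ repeats within $2^n$ steps, so we may take all $e_i\le2^n$.
The exponents, written in binary, form a certificate that can be checked by repeated squaring of partial maps.
The problems are therefore in \coNP.
\end{proof}

\subsection{Subshifts of a countable shift}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:entropy}]
By Lemma~\ref{lem:alt}, $\B(Z)$ is a fixed finite union of patterns.
For $e\ge n$, the words $v^e$ and $v^{e+n!}$ induce the same partial map on every deterministic graph with at most $n$ vertices.
So each word of $\B(Z)$ acts on all such graphs as does a word of the same pattern with exponents below $n+n!$.
The latter word has a description of polynomial size, from which its action can be computed in polynomial time.

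Each of \textsc{Irreducibility}, \textsc{Equality}, \textsc{Subshift}, \textsc{SyncWord} and \SDP\ is expressed by a fixed number of quantifiers over words of $\B(Z)$, followed by a polynomial-time condition on their actions.
For \SDP\ this is Proposition~\ref{prop:known}(ii).
These problems thus lie in the polynomial hierarchy.
For \textsc{Minimality} we may assume $k<n$; we guess $H$, check $\X{H}\subseteq Z$, and test equality.

Finally, every sufficiently long word of a pattern has an exponent at least $n$, and a word with such an exponent has the same action as arbitrarily long words.
Whether a word is intrinsically synchronizing depends only on its action.
By Proposition~\ref{prop:known}(i), $\X{G}$ is an SFT exactly when every word of $\B(\X{G})$ described with an exponent at least $n$ is intrinsically synchronizing.
This condition again uses a fixed number of polynomially bounded quantifiers.
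\end{proof}

\section{Complexity Lower Bounds}

We first prove hardness for a promise problem about automata.
Two constructions of linear size carry this hardness to all seven problems.
We then turn to Theorems~\ref{thm:entropy} and~\ref{thm:tri}.

\subsection{Hardness for circular automata}

A \emph{circular automaton} has state set $\Z_N$, a nonempty set $F\subseteq\Z_N$, and two letters.
The letter $\beta$ acts by $x\mapsto x+1$, and $\alpha$ acts by an arbitrary total map.
We call the automaton
\begin{itemize}
\item \emph{positive} if $\Z_N\cdot w$ meets $F$ for every $w\in\{\alpha,\beta\}^*$;
\item \emph{negative} if $N\ge2$ is a power of two and there is a word $u$ such that, for all $d\ge0$,
\begin{equation}\label{eq:neg}
(\Z_N\cdot u\beta^d)\cap F\ne\varnothing\iff N\nmid d.
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:circ}
It is \PSPACE-hard to distinguish positive from negative circular automata.
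Under ETH, this cannot be done in time $2^{o(N)}$.
Both statements hold when $N$ is required to exceed any given constant.
\end{theorem}

We pass through an intermediate model.
A \emph{block automaton} is a complete deterministic automaton over an alphabet $\Sigma$ whose states are partitioned into blocks $0,\dots,r-1$, subject to the following.
\begin{itemize}
\item Each letter $a$ maps block $i$ into block $\pi_a(i)$, for a permutation $\pi_a$.
\item The set $S_0$ of initial states is a \emph{transversal}: it has one state in each block.
\item Some accepting states are designated \emph{error states}. Every block contains one, and letters map error states to error states.
\end{itemize}
A word $x$ is \emph{rejected} if $S_0\cdot x$ contains no accepting state.
The automaton is \emph{universal} if it rejects no word.

\begin{lemma}\label{lem:block}
Universality of block automata is \PSPACE-hard.
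Moreover, a 3-CNF formula with $m$ clauses can be converted in polynomial time to a block automaton that is universal exactly when the formula is unsatisfiable, and that has $O(m)$ blocks, $O(1)$ states per block and $O(1)$ letters.
\end{lemma}

\begin{proof}
For the first claim, take the DFAs of a \textsc{DfaUnion} instance as blocks, and add to each an unreachable accepting sink as its error state.

For the second, we may assume that all clauses are nonempty and that each variable occurs at most three times.
(Replace the occurrences of a variable by fresh variables joined in a cycle of implications.)
Let the formula now have $c$ clauses, and let $T=O(m)$ bound both $c$ and the number of variables.
View a block as a cell and its states as the possible contents of that cell.
Every cell may contain ``error'', which is accepting, is moved like any other content, and is never overwritten.

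A \emph{data ring} has $3T$ cells, grouped into triples.
Each holds a bit, initially $0$.
There are three kinds of letters.
\begin{itemize}
\item For $z\in\{0,1\}$, the letter $\mathrm{write}_z$ writes $zzz$ in the front triple and rotates the next triple to the front.
\item For $z\in\{0,1\}^3$, the letter $\mathrm{read}_z$ puts an error in each cell of the front triple that disagrees with $z$, and rotates in the same way.
\item The letter $\mathrm{route}$ permutes the data cells. For each occurrence of variable $i$ in clause $j$, it moves a separate cell of triple $i$ to the corresponding place in triple $j$.
\end{itemize}

A \emph{program ring} has $T+c+2$ cells, each holding a set of letters.
Initially it holds, in order: $T$ copies of $\{\mathrm{write}_0,\mathrm{write}_1\}$; the set $\{\mathrm{route}\}$; for each clause, the set of letters $\mathrm{read}_z$ such that $z$ satisfies the clause; and the empty set.
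Every letter puts an error in the front program cell unless it belongs to the set held there, and then rotates the next cell to the front.
Apart from errors, the accepting states are the nonempty contents of the front program cell.

A word is rejected exactly when it runs the whole program without error.
Such a word writes an assignment, routes it, and reads a satisfying triple for each clause.
It exists if and only if the formula is satisfiable.
\end{proof}

The next lemma makes all letters permute the blocks in the same way, up to a rotation.

\begin{lemma}\label{lem:normal}
In both parts of Lemma~\ref{lem:block} we may assume that $\Sigma=\{0,\dots,s-1\}$, that $r,s\ge2$ are powers of two, and that
\[
\pi_a(i)=\pi(i+\delta_a)
\]
for a single permutation $\pi$ of $\Z_r$ and integers $0\le\delta_a<r$.
\end{lemma}

\begin{proof}
Duplicate letters and add idle blocks until $r,s\geq 2$ are powers of two.
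An idle block has a nonaccepting initial state and an error state, both fixed by all letters.
Identify $\Sigma$ with $\Z_s$.

Form a new automaton with blocks $(i,j)$ for $0\le i<r$ and $j\in\Z_s$, numbered $i+rj\in\Z_{rs}$.
Block $(i,j)$ is a copy of block $i$ together with a nonaccepting blank state.
The letter $a$ maps it into block $(\pi_{j+a}(i),j+a)$, acting on copied states as the old letter $j+a$ and sending blank to blank.
This has the required form, with $\pi(i,j)=(\pi_j(i),j)$ and $\delta_a=ra$.

Start with $S_0$ in the blocks $(i,0)$ and with blanks elsewhere.
A word $a_1a_2\cdots a_t$ then simulates the word of its partial sums.
Taking partial sums is a bijection of $\Sigma^*$, so universality is preserved.
\end{proof}

We now place the states on a large circle.
Certain rotations followed by $\alpha$ will simulate the letters.
The first two blocks are placed far apart, so that any other rotation followed by $\alpha$ causes an error.

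\begin{reduction}\label{red:circ}
Take a block automaton as in Lemma~\ref{lem:normal}.
Add a \emph{restart letter} $s$, with $\delta_s=0$, which sends all of block $i$ to the initial state in block $\pi(i)$.
Write the states as $(i,q)$ with $0\le q<b$, where $b\ge2$ is a power of two bounding the block sizes.
Put $L=rb^2$ and $N=32Ls$.
\begin{enumerate}
\item Identify the states with a set $E$ of integers in $[0,5L)$ by
\[
(0,q)\mapsto rq,\qquad (1,q)\mapsto 4L+1+rbq,\qquad (i,q)\mapsto 2L+i+rq\quad(i\ge2).
\]
\item For $0\le a\le s$, put $d_a=16La+\delta_a$. The sets $E+d_a$ are disjoint in $\Z_N$. For $x\in E$, let $\alpha$ send $x+d_a$ to $x\cdot a$.
\item Let $\alpha$ send every other $y\in\Z_N$ to an error state in block $\pi(y\bmod r)$.
\item Let $F$ consist of the accepting states and all of $\Z_N\setminus E$.
\end{enumerate}
\end{reduction}

\begin{lemma}\label{lem:rigid}
In Reduction~\ref{red:circ}, let $x$ and $y$ be states in blocks $0$ and $1$, and let $d\in\Z_N$.
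\begin{enumerate}[(i)]
\item Block $i$ lies in the residue class $i$ modulo $r$, and $\alpha$ maps this whole class into block $\pi(i)$.
\item If $x+d$ and $y+d$ lie in $E$, then $d=0$.
\item If $x+d\in E+d_a$ and $y+d\in E+d_{a'}$, then $d=d_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from $r\mid L$ and $d_a\equiv\delta_a\pmod r$.

For (ii), let $x',y'\in E$ represent $x+d$ and $y+d$.
The integers $y'-x'$ and $y-x$ are congruent modulo $N$ and have absolute value below $5L$, so they are equal.
Block $0$ lies in $[0,L)$, block $1$ lies in $[4L,5L)$, and the other blocks lie in $[2L,3L)$.
Since $y'-x'>3L$, the states $x'$ and $y'$ are in blocks $0$ and $1$.
The difference between $(1,q_1)$ and $(0,q_0)$ is $4L+1+r(bq_1-q_0)$, which determines $q_0$ and $q_1$.
So $x'=x$ and $d=0$.

For (iii), write $x+d=x'+d_a$ and $y+d=y'+d_{a'}$ in $\Z_N$, with $x',y'\in E$.
The integer
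\[
(y-x)-(y'-x')-(\delta_{a'}-\delta_a)
\]
has absolute value below $11L$ and is congruent to $16L(a'-a)$ modulo $N$.
Being a multiple of $16L$, it is zero.
So $2s$ divides $a'-a$, and $a=a'$.
Now apply (ii) to $d-d_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Suppose the block automaton is universal.
Call a transversal \emph{safe} if it contains an error state or equals $S_0\cdot x$ for some $x\in\Sigma^*$.
We claim that $S\cdot\beta^d\alpha$ is safe whenever $S$ is.
It is a transversal by Lemma~\ref{lem:rigid}(i).
If $d\equiv d_a\pmod N$ for some $a$, it equals $S\cdot a$.
This set is safe for $a\in\Sigma$, and it is $S_0$ for the restart letter.
For any other $d$, Lemma~\ref{lem:rigid}(iii) gives an element of $S+d$ outside all the sets $E+d_a$, and $\alpha$ sends that element to an error state.
This proves the claim.

Hence, for every $w\in\{\alpha,\beta\}^*$, the set $S_0\cdot w$ has the form $S+d$ with $S$ safe.
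If $d=0$ in $\Z_N$, it contains an accepting state.
If not, it contains a point outside $E$ by Lemma~\ref{lem:rigid}(ii).
In both cases it meets $F$, so the circular automaton is positive.

Now suppose that $x=a_1\cdots a_t$ is rejected.
The set $\Z_N\cdot\alpha$ lies in $E$ and meets every block, so the restart letter maps it onto $S_0$.
Therefore
\[
u=\alpha\,(\beta^{d_s}\alpha)(\beta^{d_{a_1}}\alpha)\cdots(\beta^{d_{a_t}}\alpha)
\]
satisfies $\Z_N\cdot u=S_0\cdot x$.
This transversal misses $F$, while each of its nonzero translates meets $F$ by Lemma~\ref{lem:rigid}(ii).
As $N$ is a power of two, the automaton is negative.

The construction takes polynomial time, and $N=32rb^2s$ is $O(m)$ for the automata obtained from formulas.
We can make $N$ exceed a given constant by increasing $b$.
Lemma~\ref{lem:block} and Proposition~\ref{prop:known}(vi) finish the proof.
\end{proof}

\subsection{Hardness of equality, containment, SFT testing and minimization}

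We encode $\alpha$ and $\beta$ by the morphism $\varphi(\alpha)=0$, $\varphi(\beta)=10$.
The word $11$ will test membership in $F$ and lead to a single terminal vertex.

\begin{reduction}\label{red:terminal}
Given a circular automaton, let $G_1$ have two vertices $x,x'$ for each $x\in\Z_N$, and one more vertex $t$.
Its edges are
\[
x\edge{0}x\cdot\alpha,\qquad x\edge{1}x',\qquad x'\edge{0}x+1,\qquad x'\edge{1}t\ \text{ if }x\in F,\qquad t\edge{1}t.
\]
\end{reduction}

The graph $G_1$ is a binary deterministic presentation with $2N+1$ vertices.
It is almost irreducible, because a cycle labeled $(10)^N$ visits every vertex other than $t$.
For $N=1$ the construction gives the three-vertex presentation of $Y_{110}$, which we call $H_1$.

\begin{theorem}\label{thm:terminal}
If the automaton is positive, then $\X{G_1}=Y_{110}$.
If it is negative, then $\X{G_1}$ is a proper subshift of $Y_{110}$, it is not an SFT, and each of its presentations has at least $2N+1$ vertices.
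\end{theorem}

The bound on the number of vertices uses a cycle-length argument familiar from unary automata~\cite{JMR}.

\begin{lemma}\label{lem:period}
Let $X$ be a sofic shift and $N\ge2$ a power of two.
Suppose that words $u,v,w$ satisfy $uv^dw\in\B(X)\iff N\nmid d$ for all $d\ge0$.
Then $X$ is not an SFT.
Moreover, every presentation of $X$ has at least $N$ vertices that start a closed path labeled by a positive power of $v$.
\end{lemma}

\begin{proof}
The word $v$ is nonempty.
If $N\mid d$, then $uv^d$ and $v^dw$ are factors of $uv^{d+1}w\in\B(X)$, while $uv^dw\notin\B(X)$.
By Proposition~\ref{prop:known}(i), $X$ is not an SFT.

Given a presentation $H$, draw an arc from $p$ to $q$ when $v$ labels a path from $p$ to $q$.
Take $d\ge|Q_H|$ with $d\equiv N/2\pmod N$.
A path labeled $uv^dw$ gives a walk of $d$ arcs, which contains a simple cycle of some length $j$.
Repeating this cycle shows that $N\nmid d+ij$ for all $i\ge0$.
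If $N\nmid j$, then $\gcd(j,N)$ divides $N/2$, so $ij\equiv N/2\pmod N$ for some $i\ge0$.
This is a contradiction, so $j\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminal}]
Every path labeled $11$ ends at $t$, so $\X{G_1}\subseteq Y_{110}$.
Every word avoiding $110$ is a prefix of a word $\varphi(w)1^j$ with $j\ge2$.
Such a word can be read from $x\in\Z_N$ exactly when $x\cdot w\in F$.
This proves the positive case.

In the negative case, take $u$ as in~\eqref{eq:neg}.
Since $Q_{G_1}\cdot0=\Z_N$, we have
\begin{equation}\label{eq:word}
0\,\varphi(u)\,(10)^d\,11\in\B(\X{G_1})\iff N\nmid d.
\end{equation}
So $\X{G_1}\ne Y_{110}$, and $\X{G_1}$ is not an SFT by Lemma~\ref{lem:period}.

Let $H$ be any presentation of $\X{G_1}$.
Lemma~\ref{lem:period} gives $N$ vertices that start closed paths labeled by powers of $10$.
Applied to the words $0\varphi(u)(10)^{N-1}1$, $01$ and $011$, it gives $N$ vertices that start closed paths labeled by powers of $01$.
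No vertex is of both kinds, since it could be preceded by $1$ and followed by $10$.
Finally, consider the end of a path labeled $11$.
No word containing $0$ can be read from this vertex, so it is of neither kind.
Thus $|Q_H|\ge2N+1$.
\end{proof}

Theorem~\ref{thm:gap} follows from Theorems~\ref{thm:circ} and~\ref{thm:terminal}.
We can also settle \textsc{Minimality} for all values of its two parameters.

\begin{corollary}\label{cor:min}
Fix $k\ge1$ and an alphabet of size $s\ge1$.
Then \textsc{Minimality} is in \Ptime\ if $s=1$, $k=1$, or $s=k=2$.
In all other cases it is \PSPACE-complete.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:circ} and~\ref{thm:terminal} give hardness for $s\ge2$ and $k\ge3$.
For $s\ge3$ and $k=2$, take the graph of the circular automaton itself.
Add a vertex $t$, and add edges labeled $\gamma$ to $t$ from each vertex of $F\cup\{t\}$.
In the positive case the language is $\{\alpha,\beta\}^*\gamma^*$, which has a deterministic presentation with two vertices.
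In the negative case, Lemma~\ref{lem:period} applied to $u,\beta,\gamma$ forces at least $N$ vertices.

The case $s=1$ is trivial.
The case $k=1$ asks whether $\X{G}$ is a full shift, which Proposition~\ref{prop:known}(iii) decides.
For $s=k=2$ there are finitely many candidates $H$, so by Theorem~\ref{thm:tri}(i) it suffices that each $W(\X{H})$ has finitely many orbits.
If $H$ has no transitional edge, then $W(\X{H})$ is empty.
Otherwise $H$ has a transitional edge from $p$ to $q$ and exactly one loop at $p$.
If $q$ has two loops, $\X{H}$ is the full shift.
If $q$ has one loop, $\X{H}$ has at most three orbits.
\end{proof}

\subsection{Hardness of irreducibility, SDP existence and synchronization}

Following~\cite[Reduction 1]{CF}, we add an initial vertex $p^*$ that contributes no new words exactly when the automaton is positive.
We also double the rest of the graph, so that only a new word can be synchronizing.

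\begin{reduction}\label{red:initial}
Start from $G_1$, delete the loop at $t$, and rename $t$ as $t_0$.
\begin{enumerate}
\item Add vertices $o,o'$ and edges
\[
t_0\edge{0}o,\qquad o\edge{0}o,\qquad o\edge{1}o',\qquad o'\edge{0}o,\qquad o'\edge{1}t_0.
\]
\item For $1\le j\le N$, add vertices $t_j,p_j$ and edges
\[
t_{j-1}\edge{1}t_j,\qquad t_j\edge{0}p_j,\qquad p_j\edge{1}p_j,\qquad p_j\edge{0}(j\bmod N).
\]
Call the resulting graph $K$.
\item Take two copies of $K$. Redirect the loop at each copy of $o$ to end at the other copy of $o$. Call the result $\widetilde K$.
\item Obtain $G_2$ by adding a vertex $p^*$, a loop labeled $1$ at $p^*$, and an edge labeled $0$ from $p^*$ to one copy of $o$.
\end{enumerate}
\end{reduction}

Since $F\ne\varnothing$, every vertex of $K$ can reach $t_0$, and $t_0$ can reach every vertex.
So $K$ is irreducible, and hence so is $\widetilde K$.
Thus $G_2$ is a binary, almost irreducible, deterministic presentation with $8N+7$ vertices.
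Every path of $K$ has two lifts to $\widetilde K$, and they end at different vertices.
Hence
\begin{equation}\label{eq:double}
\X{\widetilde K}=\X{K}\qquad\text{and}\qquad|Q_{\widetilde K}\cdot w|=2\,|Q_K\cdot w|\ \text{ for all }w.
\end{equation}

\begin{theorem}\label{thm:initial}
If the automaton is positive, then $\X{G_2}=\X{K}$, this shift is irreducible and has an SDP, and $G_2$ has no synchronizing word.
If it is negative, then $G_2$ has a synchronizing word $\omega$ such that no intrinsically synchronizing word $w$ satisfies $w\omega\in\B(\X{G_2})$.
In that case $\X{G_2}$ has no SDP and is reducible.
\end{theorem}

\begin{proof}
Every word read from $p^*$ is a prefix of a word $1^m0\,\varphi(w)\,11\,y$, where $y$ can be read from $t_0$ in $K$.
In the positive case, choose $j$ with $(j\bmod N)\cdot w\in F$.
The same word can then be read from $p_j$ in $K$.
So $\X{G_2}=\X{K}$, which is irreducible and therefore has an SDP.
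By~\eqref{eq:double}, each word of its language labels paths with at least two different ends in $G_2$.
So no word is synchronizing.

In the negative case, take $u$ as in~\eqref{eq:neg} and put
\[
\omega=1^{N+3}\,0\,\varphi(u)\,11.
\]
A path labeled $1^{N+3}$ must stay at $p^*$ or at a copy of some $p_j$, because all other paths labeled by powers of $1$ have length at most $N+2$.
As $\Z_N\cdot u$ misses $F$, the word $\omega$ can be read from $p^*$ and from no other vertex.
It is therefore synchronizing.

If $w\omega\in\B(\X{G_2})$, then $w$ labels a path ending at $p^*$, so $w=1^m$ for some $m\ge0$.
The words $01^m$ and $1^m\omega$ are in the language, but $01^m\omega$ is not.
So $w$ is not intrinsically synchronizing.
The last assertion follows from Proposition~\ref{prop:known}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $G_1$ for \textsc{Sft} and \textsc{Minimality}, the pair $G_1,H_1$ for \textsc{Equality} and \textsc{Subshift}, and $G_2$ for the other three problems.
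These instances have $O(N)$ vertices.
The lower bounds follow from Theorems~\ref{thm:circ}, \ref{thm:terminal} and~\ref{thm:initial}, since \PSPACE\ is closed under complement.
The upper bounds are Proposition~\ref{prop:known}(iv) and Theorem~\ref{thm:exp}.
\end{proof}

\subsection{Hardness inside a shift of positive entropy}

We transfer both reductions into $Z$ by a code whose words can be located in any concatenation.

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:entropy}]
Lemma~\ref{lem:alt} gives words $c_0,c_1$ of a common length $\ell$, with different first letters, such that $\{c_0,c_1\}^*\subseteq\B(Z)$.
A word of $\{c_0,c_1\}^j$ with a given period at most $(j+1)\ell/2$ is determined by its first $\lceil(j+1)/2\rceil$ pieces.
For large $j$, counting therefore gives $y\in\{c_0,c_1\}^j$ with no period at most $(j+1)\ell/2$.
Put $g(a)=c_ay$ for $a\in\{0,1\}$.
In a bi-infinite concatenation of $g(0)$ and $g(1)$, these two words occur only at the boundaries of the concatenation.
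Indeed, any other occurrence would give two copies of $y$ whose starts differ by a positive amount at most $(j+1)\ell/2$.

For a binary deterministic presentation $G$, obtain $g(G)$ by replacing each edge labeled $a$ with a path labeled $g(a)$.
This is a deterministic presentation of a subshift of $Z$, and that subshift depends only on $\X{G}$.
By the choice of $g$,
\begin{equation}\label{eq:code}
Q_{g(G)}\cdot g(w)=Q_G\cdot w\qquad\text{for every nonempty }w\in\{0,1\}^*.
\end{equation}
Let $k$ be the number of vertices of $g(H_1)$, and take $N>k$.

In the positive case, $\X{g(G_1)}=\X{g(H_1)}$.
Every word of length two in $\B(Y_{110})$ synchronizes $H_1$.
By~\eqref{eq:code}, all long words in the language of $g(H_1)$ are synchronizing, so this shift is an SFT.
The shift $\X{g(G_2)}=\X{g(K)}$ is irreducible and has an SDP.
A synchronizing word of $g(G_2)$ would extend to one of the form $g(w)$, so by~\eqref{eq:code} there is none.

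In the negative case, \eqref{eq:word} remains true after applying $g$.
So $\X{g(H_1)}\not\subseteq\X{g(G_1)}$, and by Lemma~\ref{lem:period} the shift $\X{g(G_1)}$ is not an SFT and needs more than $k$ vertices.
The word $g(\omega)$ synchronizes $g(G_2)$.
An intrinsically synchronizing word preceding $g(\omega)$ would extend to the left to one of the form $g(w)$, with $w\omega\in\B(\X{G_2})$.
By~\eqref{eq:code}, $w$ would be intrinsically synchronizing for $\X{G_2}$, contrary to Theorem~\ref{thm:initial}.
So $\X{g(G_2)}$ has no SDP and is reducible.

Each of the seven problems thus distinguishes the two cases of Theorem~\ref{thm:circ}.
\end{proof}

\subsection{Hardness of comparison with a fixed shift}

We return to the shift $Y$, its presentation $H$ and the language $R$ of Section~\ref{sec:wander}.
By Lemma~\ref{lem:probe} and Proposition~\ref{prop:known}(v), the following completes the proof of Theorem~\ref{thm:tri}.

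\begin{theorem}\label{thm:fixed}
If $Y$ has a probe over $\Gamma$, then \textsc{DfaUnion} over $\Gamma$ reduces in polynomial time to deciding $\X{G}=Y$, and also to deciding $Y\subseteq\X{G}$.
\end{theorem}

Fix a probe $(u,h,w)$ and put $\lambda=|u|+|w|$.
Call $\tau(x)=u\,h(x)\,w$ the \emph{test word} of $x\in\Gamma^*$; the map $\tau$ is injective.
The idea is to keep a point of $Y$ only if, for each test word $\tau(x)$ in it, some DFA accepts $x$.
A deterministic graph cannot choose a DFA when a test word begins.
However, a point contains only boundedly many test words, so all the choices can be made in advance.

\begin{lemma}\label{lem:few}
Every point of $Y$ has at most $\kappa=4\lambda^2|Q_H|$ occurrences of test words.
\end{lemma}

\begin{proof}
Regard occurrences as intervals of coordinates.
Consider finitely many occurrences that contain a coordinate $i$, and let one with the leftmost start begin at $j$ and spell $u\,h(x)\,w$.
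The prefix $u$ of any of these occurrences cannot lie inside this copy of $h(x)$.
So it either starts in $[j,j+|u|)$, or ends after that copy of $h(x)$ and therefore starts in $(i-\lambda,i]$.
This leaves at most $2\lambda$ possible starts.
The symmetric argument with $w$ leaves at most $2\lambda$ possible ends.
So each coordinate lies in at most $4\lambda^2$ occurrences.

By~\eqref{eq:disjoint}, no $|Q_H|$ occurrences are pairwise disjoint.
Given finitely many occurrences, repeatedly choose the leftmost right endpoint and discard the intervals containing it.
This yields fewer than $|Q_H|$ coordinates that together meet all of them, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:forbid}
Given a DFA $M$ over $\Gamma$, one can construct in polynomial time a deterministic presentation of the set of points of $Y$ that contain no word of $\tau(L(M))$.
\end{lemma}

\begin{proof}
We first build a nondeterministic automaton for the words with a suffix in $\tau(L(M))$.
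Its initial state has a loop for each letter of $Y$, and a path labeled $u$ to the initial state of $M$.
Each transition of $M$ labeled $a$ is replaced with a path labeled $h(a)$.
From each accepting state of $M$, a path labeled $w$ leads to a new final state; these paths are merged after their first edges.

After any input, at most $\lambda+1$ active states lie outside the subdivided copy of $M$.
Every active state inside that copy comes from a suffix $uy$ of the input, where $y$ is a prefix of a word in $h(\Gamma^*)$.
Each such suffix accounts for at most $|\Gamma|\le2$ states.
Two such suffixes start less than $|u|$ apart, since otherwise $u$ would be a factor of the longer $y$.
So at most $3\lambda+1$ states are ever active.
As $\lambda$ is fixed, the subset construction produces only polynomially many reachable subsets.

Delete the subsets that contain the final state, and call the remaining graph $D$.
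Every reachable subset contains the initial state, so no word of $\tau(L(M))$ labels a path in $D$.
Conversely, every word with no factor in $\tau(L(M))$ labels a path from the initial subset.
By compactness, $\X{D}$ consists of the sequences that avoid $\tau(L(M))$.
The product of $H$ and $D$, whose edges are the pairs of edges with equal labels, is deterministic and defines $Y\cap\X{D}$.
Removing the vertices on no bi-infinite path gives the required presentation.
\end{proof}

\begin{reduction}\label{red:fixed}
Let $M_1,\dots,M_r$ be DFAs over $\Gamma$.
For each tuple $I=(i_1,\dots,i_\kappa)\in\{1,\dots,r\}^\kappa$:
\begin{enumerate}
\item form the product DFA $M_I$ accepting the words that all of $M_{i_1},\dots,M_{i_\kappa}$ reject;
\item apply Lemma~\ref{lem:forbid} to $M_I$, obtaining a presentation $G_I$.
\end{enumerate}
Let $G$ be the disjoint union of the graphs $G_I$.
\end{reduction}

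\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The reduction takes polynomial time because $\kappa$ is fixed, and it ensures $\X{G}\subseteq Y$.

Suppose $\bigcup_iL(M_i)=\Gamma^*$, and let $y\in Y$.
For each test word $\tau(x)$ in $y$, choose a DFA that accepts $x$.
By Lemma~\ref{lem:few}, the chosen indices fit in a single tuple $I$, and then $y\in\X{G_I}$.
Hence $\X{G}=Y$.

Suppose instead that every $M_i$ rejects some word $x$.
Then $\tau(x)$ belongs to $\B(Y)$ but occurs in no $\X{G_I}$.
Hence $Y\not\subseteq\X{G}$.
\end{proof}

\section{Discussion}

\subsection{Overview of results}

Table~\ref{tab:tri} illustrates Theorem~\ref{thm:tri}.
All three cases occur over two letters.
The case to which $Y$ belongs is a conjugacy invariant, because a conjugacy preserves the wandering part.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Fixed shift $Y$ & Orbits of $W(Y)$ & Deciding $\X{G}=Y$\\
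\midrule
any finite union of irreducible sofic shifts & none & \Ptime\\
binary sequences avoiding $10$ & three & \Ptime\\
binary sequences with at most two $1$s & countably infinite & \coNP-complete\\
binary sequences avoiding $110$ & uncountable & \PSPACE-complete\\
\bottomrule
\end{tabular}
\caption{Examples for the classification of fixed shifts.}
\label{tab:tri}
\end{table}

The closure in the definition of $W(Y)$ cannot be omitted.
Let $Y'$ be the shift over $\{a,b,c,d,e\}$ that forbids all words $axd$ with $x\in\{b,c\}^*$.
It is irreducible, since any two of its words can be joined by $e$.
Obtain $Y$ by adding the orbits of the points ${}^\infty a\,x\,d^\infty$ for $x\in\{b,c\}^*$.
Then $Y$ is sofic, $Y^\circ=Y'$, and $Y\setminus Y^\circ$ is countable.
Yet $W(Y)$ contains $\{b,c\}^{\Z}$, so recognizing $Y$ is \PSPACE-complete.

\subsection{Open problems}

Our matching time bounds for \textsc{Minimality} assume that $k$ is fixed.
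When $k$ is part of the input, trying all candidates over a fixed alphabet takes time $2^{O(n\log n)}$, and we do not know whether $2^{O(n)}$ is possible.
For a countable shift $Z$, Theorem~\ref{thm:entropy} rules out \PSPACE-hardness unless \PSPACE\ equals the polynomial hierarchy, but it does not give the exact complexity.
It would be interesting to classify each of the seven problems in that case.

\begin{thebibliography}{99}

\bibitem{Ber} M.~V. Berlinkov.
On two algorithmic problems about synchronizing automata.
In \emph{Developments in Language Theory}, 2014.

\bibitem{BFS} M.~V. Berlinkov, R.~Ferens, and M.~Szyku{\l}a.
Preimage problems for deterministic finite automata.
\emph{J. Comput. System Sci.} 115, 2021. arXiv:1704.08233.

\bibitem{CF} J.~Cai and R.~Frongillo.
Computational complexity of problems for deterministic presentations of sofic shifts.
arXiv:2112.03484, 2021.

\bibitem{CHP} N.~Carrasco-Vargas, B.~Hellouin de Menibus, and R.~Pallen.
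Parametrized complexity of relations between multidimensional subshifts.
arXiv:2509.24343, 2025.

\bibitem{Epp} D.~Eppstein.
Reset sequences for monotonic automata.
\emph{SIAM J. Comput.} 19, 1990.

\bibitem{FK} H.~Fernau and A.~Krebs.
Problems on finite automata and the exponential time hypothesis.
\emph{Algorithms} 10(1):24, 2017.

\bibitem{GS} G.~Gramlich and G.~Schnitger.
Minimizing NFA's and regular expressions.
\emph{J. Comput. System Sci.} 73, 2007.

\bibitem{HRS} H.~B. Hunt III, D.~J. Rosenkrantz, and T.~G. Szymanski.
On the equivalence, containment, and covering problems for the regular and context-free languages.
\emph{J. Comput. System Sci.} 12, 1976.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.} 63, 2001.

\bibitem{JMR} T.~Jiang, E.~McDowell, and B.~Ravikumar.
The structure and complexity of minimal NFA's over a unary alphabet.
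\emph{Internat. J. Found. Comput. Sci.} 2, 1991.

\bibitem{Jon} N.~Jonoska.
Sofic shifts with synchronizing presentations.
\emph{Theoret. Comput. Sci.} 158, 1996.

\bibitem{KRS} J.-Y. Kao, N.~Rampersad, and J.~Shallit.
On NFAs where all states are final, initial, or both.
\emph{Theoret. Comput. Sci.} 410, 2009. arXiv:0808.2417.

\bibitem{Koz} D.~Kozen.
Lower bounds for natural proof systems.
In \emph{Proc. 18th FOCS}, 1977.

\bibitem{LM} D.~Lind and B.~Marcus.
\emph{An Introduction to Symbolic Dynamics and Coding}.
Cambridge University Press, second edition, 2021.

\bibitem{SM} L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In \emph{Proc. 5th STOC}, 1973.

\end{thebibliography}

\end{document}
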